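# The p-adic de Rham comparison theorem by rigidity

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $K$ be a complete discretely valued field of characteristic 0 whose residue field $k$ is perfect of characteristic $p>0$. Fix an algebraic closure $\bar K$, and let $O_K\subset O$ be the rings of integers of $K\subset\bar K$. A *variety* is a reduced separated $\bar K$-scheme of finite type. A variety $X$ has a de Rham complex $R\Gamma_{\rm dR}(X)$, equipped with Deligne's Hodge filtration, and an étale complex $R\Gamma_{\text{ét}}(X,\mathbb Q_p)$. Over $\mathbb C$ the corresponding objects are compared by integration. Fontaine [F] predicted that in the p-adic case they become isomorphic over his field $B_{\rm dR}$. We prove this in the form given by Beilinson ([B] 3.6):

**Theorem.** *For every variety $X$, possibly open or singular, there is a morphism of filtered $E_\infty$ $B^+_{\rm dR}$-algebras*
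$$\rho: R\Gamma_{\rm dR}(X)\otimes_{\bar K}B^+_{\rm dR}\to R\Gamma_{\text{ét}}(X,\mathbb Q_p)\otimes_{\mathbb Q_p}B^+_{\rm dR},\tag{0.1}$$
*natural in $X$ and compatible with ${\rm Gal}(\bar K/K)$, whose $B_{\rm dR}$-linear extension is a filtered quasi-isomorphism.*

The first proofs of Fontaine's conjecture used almost étale extensions (Faltings [Fa]), syntomic cohomology (Tsuji [Ts]), or K-theory (Nizioł [N]). Scholze's proof [Sch], extended to open varieties in [DLLZ], uses perfectoid spaces and almost purity. See [CN] for a survey.

The proof closest to ours is Beilinson's, explained at length in [SZ]. It derives the theorem from a p-adic Poincaré lemma for the h-topology. Following Bhatt [Bh1], that lemma is proved with de Jong's semi-stable alterations over $O_K$, the moduli of stable curves, and the extension of homomorphisms between semi-abelian Picard schemes.

In this note we keep Beilinson's construction of $\rho$ and remove all of that geometry. Our integral models may be arbitrarily singular, and the Poincaré lemma comes from three facts about an algebraically closed field $L$:

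- functions on a curve over $L$ have traces;
- polynomials over $L$ split into linear factors;
- the group of degree 0 divisor classes on a smooth projective curve over $L$ is divisible.

We use neither semi-stable reduction nor almost purity. The theory of bases of sites, the log regularity argument, and Fontaine's computation of $\Omega_{O/O_K}$ ([B] 2.1, 4.1, 1.3) also drop out. We take for granted mixed Hodge theory, the resolution of singularities in characteristic 0 on which it rests, and the basic properties of étale cohomology, the cotangent complex, and $B_{\rm dR}$. No statement proved in [B] is assumed.

Here is the plan. The derived log de Rham complexes of projective $O$-models define an h-sheaf $\mathcal A^\natural$ on varieties, and $\mathcal A^\natural\otimes\mathbb Q$ computes de Rham cohomology (§2). The Poincaré lemma says that $\mathcal A^\natural$ is constant modulo $p$. This gives $\rho$, and Poincaré duality shows that $\rho$ is invertible (§3).

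To prove the Poincaré lemma (§4), we pass to the limit over the proper coverings of a model. The limit is the space $Z(L)$ of valuation rings $V\supset O$ of an algebraically closed field $L$. A Frobenius argument disposes of the differential forms, and what is left to prove is
$$R\Gamma(Z(L),\mathcal O/p)=O/p.\tag{0.2}$$
The left side is a functor of the field alone. It has transfers, it is homotopy invariant, and it is killed by $p$. Suslin's rigidity argument then shows that it takes the same value on all algebraically closed fields, and for $L=\bar K$ formula (0.2) is obvious.

Most ingredients are borrowed. The shape of §3 is that of [B] 3.5–3.6. The computations of §1 follow ideas of Gabber–Ramero [GR] and Bhatt [Bh2], and the rigidity argument is from [Su] and [SV]. Formula (0.2) can also be deduced from [Bh1], where Jacobians are used in semi-stable families. It is a relative of the primitive comparison theorem ([Fa], [Sch], [He]). Results akin to our homotopy invariance lemma appear in [vdP] and [MRS]. What we believe to be new is the proof of (0.2) by rigidity, and the resulting proof of the theorem.

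## 1. Derived de Rham algebras and $B_{\rm dR}$.

**1.1.** *Conventions.* Complexes are objects of derived $\infty$-categories, and tensor products of complexes are derived. We write $C/p^m:=C\otimes\mathbb Z/p^m$ and $C^\wedge:={\rm holim}\,C/p^m$.

A complex with a filtration $C=F^0\supset F^1\supset\cdots$ is identified with the tower of its quotients $C/F^n$. Sheafification, $R\Gamma$, colimits, $\otimes\mathbb Q$ and $(\cdot)^\wedge$ are applied to each quotient separately. All these operations, with colimits filtered, preserve filtered $E_\infty$ algebras. A filtered quasi-isomorphism is a map that is a quasi-isomorphism on every ${\rm gr}^i$.

**1.2.** *Logarithmic differentials.* A prelog $R$-algebra $(B,M)$ is a commutative $R$-algebra $B$ together with a multiplicative map to it from an integral commutative monoid $M$. It has a canonical simplicial resolution $(P_\cdot,N_\cdot)$, in which $N_i$ is a free commutative monoid and $P_i$ is a polynomial algebra over $R[N_i]$. Following Gabber ([Ol] §8), let $L\Omega_{(B,M)/R}$ be the total complex of the log de Rham complexes of the $(P_i,N_i)$, with its Hodge filtration.

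This filtered commutative dg algebra is functorial, commutes with filtered colimits, and maps to the ordinary log de Rham complex. One has
$${\rm gr}^iL\Omega_{(B,M)/R}=(L\Lambda^i_B\,\mathbb L_{(B,M)/R})[-i],\qquad \mathbb L_{(B,M)/R}:=B\otimes_{P_\cdot}\Omega^1_{(P_\cdot,N_\cdot)/R},\tag{1.2.1}$$
and $L\Lambda^i$ commutes with derived base change. For $M=1$ we recover Illusie's $L\Omega_{B/R}$ and $\mathbb L_{B/R}$ [Ill]. We omit $R$ from the notation when $R=O_K$.

**Lemma.** *(i) There is a natural homotopy pushout square*
$$\begin{matrix}B\otimes_{\mathbb Z[M]}\mathbb L_{\mathbb Z[M]/\mathbb Z}&\to&B\otimes M^{\rm gp}\\ \downarrow&&\quad\downarrow{\scriptstyle d\log}\\ \mathbb L_B&\to&\mathbb L_{(B,M)}.\end{matrix}\tag{1.2.2}$$
*(ii) Let $Q(B,M)$ be the common cone of its rows. Then $Q(B,M_1\times M_2)=Q(B,M_1)\oplus Q(B,M_2)$. Inverting elements of $M$ that are units in $B$ does not change $Q(B,M)$. If $M$ is a group, then $Q(B,M)=0$.*

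*Proof.* For a term $(P,N)$ of the resolution, $\Omega^1_{(P,N)}$ is obtained from $\Omega^1_P$ by replacing the direct summand $P\otimes_{\mathbb Z[N]}\Omega^1_{\mathbb Z[N]/\mathbb Z}$ with $P\otimes N^{\rm gp}$. Now $\mathbb Z[N_\cdot]$ is a resolution of $\mathbb Z[M]$, and $N_\cdot^{\rm gp}$ is a resolution of $M^{\rm gp}$ ([Ol], Appendix A). This gives (i).

The first two claims of (ii) hold for each term of the upper row. If $M$ is a group, then $\mathbb Z[N^{\rm gp}_\cdot]$ is a resolution of $\mathbb Z[M]$ by ind-smooth rings, so it also computes $\mathbb L_{\mathbb Z[M]/\mathbb Z}$. Its module of differentials is $\mathbb Z[N_\cdot^{\rm gp}]\otimes N_\cdot^{\rm gp}$, so the upper arrow is a quasi-isomorphism. ∎

**1.3.** *Valuation rings.* We need a standard observation ([GR] 6.5.13):

$(*)$ *If $R\to B$ is a flat map of $\mathbb F_p$-algebras with bijective relative Frobenius, then $\mathbb L_{B/R}=0$.*

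Indeed, let $P_\cdot$ be a polynomial resolution of $B$. By flatness, its Frobenius twist $P^{(1)}_\cdot$ resolves $B^{(1)}\simeq B$. So the relative Frobenius $P_\cdot^{(1)}\to P_\cdot$ induces a quasi-isomorphism on differentials. But it induces the zero map.

Put $A:=L\Omega_O$ and $\mu:=\mu_{p^\infty}(\bar K)$.

**Proposition.** *Let $V\supset O$ be a valuation ring with algebraically closed fraction field. Let $M\subset V\smallsetminus 0$ be a submonoid that contains all $p$-th roots of its elements. Then $V\otimes_O{\rm gr}^iA\to{\rm gr}^iL\Omega_{(V,M)}$ is a quasi-isomorphism modulo $p$.*

*Proof.* By (1.2.1) it is enough to treat $i=1$, that is, to show that $\mathbb L_{V/O}/p$ and $Q(V,M)/p$ vanish.

The ring $V$ is flat over $O$. The Frobenius of $O/p$ is surjective with kernel $(p^{1/p})$, so the relative Frobenius of $V/p$ over $O/p$ is the map $V/p^{1/p}\to V/p$, $x\mapsto x^p$. It is bijective, and $(*)$ gives $\mathbb L_{V/O}/p=0$.

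The monoid $M$ contains $\mu$. Being divisible, $\mu$ is a direct factor of $M^{\rm gp}$. Hence $M=\mu\times M'$ with $M'$ uniquely $p$-divisible, and $Q(V,M)=Q(V,M')$ by 1.2. For $M'$ both upper terms of (1.2.2) vanish modulo $p$, because $\mathbb F_p[M']$ is perfect and $p$ is invertible on $M'^{\rm gp}$. ∎

**1.4.** *The period ring.* We recall Fontaine's construction ([F] §2). Let $O^\flat$ be the perfect ring $\varprojlim_{x\mapsto x^p}O/p$, and let $A_{\inf}:=O_K\otimes_{W(k)}W(O^\flat)$. There is a canonical surjection of $O_K$-algebras $A_{\inf}\to\hat O$ onto the p-adic completion of $O$. Its kernel $I$ is generated by a non-zero-divisor $\xi$, and $B^+_{\rm dR}:=\varprojlim\,(A_{\inf}/I^n)[1/p]$ is a discrete valuation ring with fraction field $B_{\rm dR}$. If $\epsilon\in O^\flat$ is given by a compatible system $(\zeta_{p^m})$ of primitive roots of unity, then $[\epsilon]-1$ is a uniformizer.

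**Proposition.** *Each ${\rm gr}^iA^\wedge$ is a free $\hat O$-module of rank one placed in degree 0, and ${\rm gr}^1A^\wedge=I/I^2$. There is a canonical filtered ring isomorphism $B^+_{\rm dR}\simeq A^\wedge\otimes\mathbb Q$.*

*Proof.* We have $A_{\inf}/p=(O_K/p)\otimes_kO^\flat$, so $\mathbb L_{A_{\inf}}/p=0$ by $(*)$. Since also $O/p=\hat O/p$, the map $A\to A':=L\Omega_{\hat O/A_{\inf}}$ is a filtered quasi-isomorphism modulo $p$.

Next, $\mathbb L_{\hat O/A_{\inf}}=(I/I^2)[1]$. By [Ill] I 4.3.2.1, ${\rm gr}^\cdot A'$ is therefore the divided power algebra of the $\hat O$-line $I/I^2$, placed in degree 0. It is $p$-complete in each weight, so $A^\wedge=A'$.

The structure map $A_{\inf}\to A'$ sends $\xi$ to a generator of ${\rm gr}^1A'$. To see this, use the bar resolution of $\hat O$, in which $P_0=A_{\inf}$, $P_1=A_{\inf}[y]$, and the faces send $y$ to $\xi$ and $0$. The total differential of $y$ is $\xi\pm dy$, and $dy$ generates ${\rm gr}^1A'$. Thus $\xi^i$ goes to $i!$ times a generator of ${\rm gr}^iA'$, and $A_{\inf}/I^n\to A'/F^n$ is a filtered isomorphism after inverting $p$. ∎

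*Remark.* As $\mathbb L_{\bar K/K}=0$, we have $A\otimes\mathbb Q=\bar K$. The map $A\otimes\mathbb Q\to A^\wedge\otimes\mathbb Q$ is the usual embedding $\bar K\subset B^+_{\rm dR}$, since by Hensel's lemma the inclusion $\bar K\subset\hat O[1/p]$ has only one lifting to a $K$-algebra map.

**1.5.** *Roots of unity.* By 1.2 there is a map $d\log:\mu\to\mathbb L_{(O,\mu)}=\mathbb L_O$. Reducing it modulo $p^m$ and taking $H^{-1}$, we obtain
$$\lambda_m:\mu_{p^m}\to{\rm gr}^1A/p^m.\tag{1.5.1}$$

**Lemma.** *For large $m$ one has $\lambda_m\ne0$.*

*Proof.* Let $R:=\mathbb Z[T^{\pm1/p^\infty}]$, and identify $R/(T-1)$ with $\mathbb Z[\mu]$ by $T^{1/p^m}\mapsto\zeta_{p^m}$. Since $R/p$ is perfect, the map
$$\mathbb Z[\mu]\otimes\mu=\mathbb L_{\mathbb Z[\mu]/\mathbb Z}\to\mathbb L_{\mathbb Z[\mu]/R}=\big((T-1)/(T-1)^2\big)[1]$$
is a quasi-isomorphism modulo $p^m$. So on $H^{-1}$ it takes $\zeta_{p^m}$ to a unit multiple of $T-1$.

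The homomorphism $R\to A_{\inf}$, $T^{1/p^m}\mapsto[\epsilon^{1/p^m}]$, lifts $\mathbb Z[\mu]\to\hat O$. Hence $\lambda_m(\zeta_{p^m})$ is a unit multiple of $[\epsilon]-1$ in $(I/I^2)/p^m$. Finally, $[\epsilon]-1$ is nonzero in $I/I^2\simeq\hat O$. ∎

## 2. Two h-sheaves.

**2.1.** *The h-topology.* This is the topology on varieties generated by finite open coverings and by finite jointly surjective families of proper maps. It is finer than the étale topology. We use three standard facts.

(a) Every variety is covered by smooth quasi-projective ones [Hi]. So sheaves and sheafification may be computed on the full subcategory of quasi-projective varieties, or of smooth quasi-projective ones ([SGA4] III 4.1).

(b) Since coverings are finite, $R\Gamma(X_{\rm h},\cdot)$ commutes with filtered colimits of complexes that are uniformly bounded below.

(c) For a torsion abelian group $G$ one has $R\Gamma(X_{\text{ét}},G)=R\Gamma(X_{\rm h},G)$ ([SV] 10.7).

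**2.2.** *Deligne's complex.* Let $U$ be smooth and quasi-projective. Take the colimit of the filtered algebras $R\Gamma(Y,\Omega^\cdot_Y(\log D))$ over all smooth projective compactifications $Y$ of $U$ whose boundary $D$ is a strict normal crossings divisor. Let $\mathcal A_{\rm dR}$ be the h-sheafification of this presheaf. By definition,
$$R\Gamma_{\rm dR}(X):=R\Gamma(X_{\rm h},\mathcal A_{\rm dR}).\tag{2.2.1}$$
One computes (2.2.1) by hypercoverings with smooth terms. By the Lefschetz principle and cohomological descent, each of them gives the Betti cohomology of $X$ with the Hodge filtration of its mixed Hodge structure [D]. So Hodge theory supplies the following.

The differential of $R\Gamma_{\rm dR}(X)$ is strict for $F$. The groups $H^j_{\rm dR}(X)$ have the same dimensions as $H^j_{\text{ét}}(X,\mathbb Q_p)$, and they are the usual de Rham groups when $X$ is smooth. The rings ${\rm gr}^\cdot H^*_{\rm dR}$ satisfy the Künneth formula and, for smooth projective varieties, Poincaré duality.

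**2.3.** *The integral complex.* A *pair* $(U,\bar U)$ consists of a reduced projective $O$-scheme $\bar U$ and a dense open subscheme $U$ on which $p$ is invertible. We call $\bar U$ a *model* of $U$. A morphism of pairs is an $O$-morphism of models that respects the open parts. The space $\bar U$ is noetherian of dimension at most $\dim U+1$.

Let $M\subset\mathcal O_{\bar U}$ be the Zariski sheaf of functions that are invertible on $U$. Applying 1.2 to $(\mathcal O_{\bar U},M)$ and sheafifying, we get a Zariski sheaf $L\Omega_{(U,\bar U)}$ of filtered $A$-algebras. Its stalk at $z$ is $L\Omega_{(\mathcal O_z,M_z)}$.

Every quasi-projective $U$ has a model, namely its closure in some $\mathbb P^N_O$. Given $f:U'\to U$ and models $\bar U'$ and $\bar U$, the closure of the graph of $f$ in $\bar U'\times\bar U$ is a model of $U'$ that maps to both. So the models of $U$ form a cofiltered system, which is functorial in $U$ as a pro-object. We define $\mathcal A^\natural$ to be the h-sheafification of the presheaf of filtered $E_\infty$ $A$-algebras
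$$U\mapsto\operatorname*{colim}_{\bar U}R\Gamma(\bar U,L\Omega_{(U,\bar U)}).\tag{2.3.1}$$

**2.4. Proposition.** *There is a canonical filtered quasi-isomorphism of $E_\infty$ $\bar K$-algebras $\mathcal A^\natural\otimes\mathbb Q\simeq\mathcal A_{\rm dR}$.*

*Proof.* Let $U$ be smooth. Call a model $\bar U$ *neat* if its generic fiber $Y$ is as in 2.2, and each irreducible component $D_i$ of $D=Y\smallsetminus U$ is the generic fiber of an effective Cartier divisor on $\bar U$.

Any model $\bar U$ is dominated by a neat one. Indeed, by [Hi] some $Y\subset\mathbb P^N_{\bar K}$ as in 2.2 dominates $\bar U_{\bar K}$. Take the closure of $Y$ in $\bar U\times\mathbb P^N_O$, extend the ideals of the $D_i$ to ideals of finite type, and blow these up. The generic fiber is still $Y$. The same procedure shows that every $Y$ occurs as the generic fiber of a neat model.

Let $\bar U$ be neat. The inclusion $\iota:Y\to\bar U$ is affine, and $R\Gamma(\bar U,\cdot)$ commutes with $\otimes\mathbb Q$. So it suffices to show that the natural map
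$$L\Omega_{(U,\bar U)}\otimes\mathbb Q\to\iota_*\Omega^\cdot_Y(\log D)$$
is a filtered quasi-isomorphism at each point $z\in\bar U$.

Put $B:=\mathcal O_z[1/p]$. This is a localization of the ring of an affine open subset of $Y$, so $\mathbb L_B=\Omega^1_{B/\bar K}$. Let $t_1,\dots,t_r\in M_z$ be local equations of those of our Cartier divisors that meet ${\rm Spec}\,B$. Each $t_i$ generates a prime ideal of the regular ring $B$. So every element of $M_z$ is, in a unique way, a unit of $B$ times a monomial in the $t_i$. Conversely, every unit of $B$ lies in $M_z$ after multiplication by a power of $p$. Thus
$$M_z[p^{-1}]=B^\times\times\mathbb N^r.$$
The lemma in 1.2 now gives $\mathbb L_{(\mathcal O_z,M_z)}\otimes\mathbb Q=\mathbb L_{(B,M_z)}=\mathbb L_{(B,\mathbb N^r)}$.

For $(B,\mathbb N^r)$ the upper row of (1.2.2) is the injective map ${\rm diag}(t_i):B^r\to B^r$. So $\mathbb L_{(B,\mathbb N^r)}$ is the module obtained from $\Omega^1_{B/\bar K}$ by adjoining symbols $d\log t_i$ with $t_i\,d\log t_i=dt_i$. This is the projective module of logarithmic 1-forms. We conclude by (1.2.1). ∎

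*Remark.* Beilinson sheafifies the étale version of $R\Gamma(\bar U,L\Omega_{(U,\bar U)})$ on semi-stable pairs. For strict semi-stable pairs the log structure has Zariski charts, so the two versions agree. By [dJ], such pairs suffice to compute either sheaf. Hence our $\mathcal A^\natural$ and $\rho$ coincide with his. We do not use this remark.

## 3. The comparison theorem.

**3.1. Theorem** (Beilinson's p-adic Poincaré lemma). *Regard $A$ as a constant h-sheaf. For every $m\ge1$ the map $A/p^m\to\mathcal A^\natural/p^m$ is a filtered quasi-isomorphism.*

The proof occupies §4. In this section we deduce the main theorem from it.

**3.2.** *The map $\rho$.* Put $R\Gamma^\natural(X):=R\Gamma(X_{\rm h},\mathcal A^\natural)$.

By 3.1 and 1.4, ${\rm gr}^i\mathcal A^\natural/p$ sits in degree 0. So the cohomology sheaves of ${\rm gr}^i\mathcal A^\natural$ in negative degrees are sheaves of $\mathbb Q$-vector spaces, and they vanish by 2.4. We may therefore apply 2.1(b), and get
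$$R\Gamma^\natural(X)\otimes\mathbb Q=R\Gamma_{\rm dR}(X).\tag{3.2.1}$$

By 2.1(c), $R\Gamma_{\text{ét}}(X,\mathbb Z_p)=R\Gamma(X_{\rm h},\mathbb Z)^\wedge$. This algebra and $A^\wedge$ both map to $R\Gamma^\natural(X)^\wedge$, which gives
$$\beta:R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes_{\mathbb Z_p}A^\wedge\to R\Gamma^\natural(X)^\wedge.\tag{3.2.2}$$
The graded pieces of both sides are $p$-complete, because $R\Gamma_{\text{ét}}(X,\mathbb Z_p)$ is a perfect complex. Modulo $p$, the map ${\rm gr}^i\beta$ is $R\Gamma(X_{\rm h},{\rm gr}^iA/p)\to R\Gamma(X_{\rm h},{\rm gr}^i\mathcal A^\natural/p)$. So $\beta$ is a filtered quasi-isomorphism by 3.1.

Consider the composition
$$R\Gamma_{\rm dR}(X)=R\Gamma^\natural(X)\otimes\mathbb Q\to R\Gamma^\natural(X)^\wedge\otimes\mathbb Q\xrightarrow{\ \beta^{-1}\ }R\Gamma_{\text{ét}}(X,\mathbb Q_p)\otimes B^+_{\rm dR}.\tag{3.2.3}$$
By the remark in 1.4, it is a map of filtered $E_\infty$ $\bar K$-algebras. Let $\rho$ be its $B^+_{\rm dR}$-linear extension. Every step is functorial in $X$ and in the extension $\bar K/K$, so $\rho$ is natural and compatible with the Galois action.

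**3.3. Lemma.** *Let $t$ be the coordinate on $\mathbb G_m$. The image of $d\log t$ under ${\rm gr}^1\rho$ is a nonzero element of $H^1_{\text{ét}}(\mathbb G_m,\mathbb Q_p)\otimes{\rm gr}^1B_{\rm dR}$.*

*Proof.* A unit $f$ on $U$ extends, on a suitable model, to a map $\bar U\to\mathbb P^1_O$. Then locally $f$ or $f^{-1}$ is a section of $M$. Hence $\mathcal O^\times(U)={\rm colim}_{\bar U}\,\Gamma(\bar U,M^{\rm gp})$, and (1.2.2) yields a map of complexes of h-sheaves
$$d\log:\mathcal O^\times_{\rm h}[-1]\to{\rm gr}^1\mathcal A^\natural.$$
It takes $t$ to a class $c\in H^1{\rm gr}^1R\Gamma^\natural(\mathbb G_m)$ that lifts the de Rham class of $d\log t$.

By the Kummer sequence, $\mu\to\mathcal O^\times_{\rm h}$ is a quasi-isomorphism modulo $p^m$. So modulo $p^m$ our map becomes the map of constant sheaves
$$\lambda_m:\mu_{p^m}\to{\rm gr}^1A/p^m={\rm gr}^1\mathcal A^\natural/p^m.$$
The class of $t$ becomes, up to sign, the Kummer class, which generates $H^1_{\text{ét}}(\mathbb G_m,\mu_{p^m})$. For every $\mathbb Z/p^m$-module $G$ one has $H^1_{\text{ét}}(\mathbb G_m,G)=G(-1)$. By 1.5, $c$ is thus nonzero modulo $p^m$ for large $m$.

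It follows that $\beta^{-1}(c)$ is a nonzero element of the torsion-free module $H^1_{\text{ét}}(\mathbb G_m,\mathbb Z_p)\otimes{\rm gr}^1A^\wedge$. ∎

**3.4. Theorem.** *For every variety $X$ the $B_{\rm dR}$-linear extension of $\rho$ is a filtered quasi-isomorphism.*

*Proof.* Passing to graded pieces, we get a multiplicative natural transformation
$$\Phi(X):={\rm gr}^\cdot R\Gamma_{\rm dR}(X)\otimes_{\bar K}{\rm gr}^\cdot B_{\rm dR}\ \to\ \Psi(X):=R\Gamma_{\text{ét}}(X,\mathbb Q_p)\otimes_{\mathbb Q_p}{\rm gr}^\cdot B_{\rm dR}.$$
In ${\rm gr}^\cdot B_{\rm dR}$ every nonzero homogeneous element is invertible. By 2.2, $H^j\Phi(X)$ and $H^j\Psi(X)$ are graded free modules of the same finite rank over this ring. Both theories satisfy h-descent, and hence Mayer–Vietoris and étale excision.

Call $X$ *good* if $\Phi(X)\to\Psi(X)$ is a quasi-isomorphism. For closed $Y\subset X$, call $(X,Y)$ good if the same holds for cohomology with supports in $Y$. If two of $X$, $X\smallsetminus Y$, $(X,Y)$ are good, then so is the third.

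(a) *If $Y$ is good, so is $(Y\times\mathbb A^c,Y\times0)$.* The point and $\mathbb A^1$ are good since $\rho(1)=1$, and $\mathbb G_m$ is good by 3.3. By the Künneth formula, all products $Y\times\mathbb A^a\times\mathbb G_m^b$ are good. Mayer–Vietoris for the standard covering of $\mathbb A^c\smallsetminus0$ then shows that $Y\times(\mathbb A^c\smallsetminus0)$ is good.

(b) *If $X$ and $Y$ are smooth and all open subsets of $Y$ are good, then $(X,Y)$ is good.* We use a device from [MV] §3.2. By Mayer–Vietoris we may assume that $Y$ is the preimage of $\mathbb A^n\times0$ under an étale map $X\to\mathbb A^{n+c}$. Remove from $X\times_{\mathbb A^{n+c}}(Y\times\mathbb A^c)$ the closed subset $(Y\times_{\mathbb A^n}Y)\smallsetminus\text{diagonal}$. What remains is an étale neighborhood of $Y$ both in $X$ and in $Y\times\mathbb A^c$. Now apply excision and (a).

(c) *A connected smooth projective $X$ is good.* Let $d=\dim X$, and let $x$ be a closed point. By (b), $(X,x)$ is good. Étale cohomology with supports in $x$ surjects onto $H^{2d}\Psi(X)$. So $H^{2d}\Phi(X)\to H^{2d}\Psi(X)$ is surjective, hence bijective. By Poincaré duality, every nonzero class in $H^*\Phi(X)$ has a nonzero multiple in degree $2d$. So $H^*\Phi(X)\to H^*\Psi(X)$ is injective, and by equality of ranks it is bijective.

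(d) *A smooth $X$ is good.* We may assume that $X$ is connected, and we use induction on its dimension. A dense open subset $U$ is obtained from $X$ by removing, one at a time, smooth closed subvarieties of smaller dimension. By (b), $U$ is good if and only if $X$ is. So goodness is a birational invariant, and $X$ is birational to a smooth projective variety. Apply (c).

(e) *Every $X$ is good.* Choose an h-hypercovering of $X$ by smooth varieties, and compare the two descent spectral sequences using (d). ∎

## 4. The Poincaré lemma by rigidity.

**4.1.** *Spaces of valuations.* Let $R$ be a subring of a field $E$. The Riemann–Zariski space $Z(E/R)$ is the set of valuation rings of $E$ that contain $R$. Its basic open sets are the $Z(E/R[g_1,\dots,g_n])$ with $g_i\in E$. Its structure sheaf $\mathcal O$ assigns to a nonempty open set the intersection of its members, so the stalk at $V$ is $V$.

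Let $(P_\alpha)$ be a cofiltered system of integral projective $R$-schemes whose function fields are compatibly embedded in $E$ over $R$. For a point $z$ of $\varprojlim P_\alpha$, let $\mathcal O_z\subset E$ be the union of the local rings at its images. We recall Zariski's description:

(Z) *If every $\mathcal O_z$ is a valuation ring of $E$, then $Z(E/R)=\varprojlim P_\alpha$ as ringed spaces.*

Indeed, by the valuative criterion each $V\in Z(E/R)$ dominates $\mathcal O_z$ for a unique $z$, and then $V=\mathcal O_z$. This bijection is continuous, since the preimage of ${\rm Spec}\,R[g_1,\dots,g_n]\subset P_\alpha$ is a basic open set. Its inverse is continuous, since the condition $g\in\mathcal O_z$ is open in $z$.

The hypothesis of (Z) holds if every $g\in E$ defines a morphism $P_\alpha\to\mathbb P^1$ for some $\alpha$. For example, one can take the closures of ${\rm Spec}\,E$ in $(\mathbb P^1_R)^S$ for finite $S\subset E$. In particular $Z(E/R)$ is a spectral space, and we can use continuity of cohomology ([SGA4] VI 8.7):

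(C) *For a cofiltered system of spectral spaces with quasi-compact transition maps and a compatible system of sheaves, the cohomology of the limit space with coefficients in the colimit sheaf is the colimit of the cohomologies.*

For a field $E\supset\bar K$ put
$$Z(E):=Z(E/O),\qquad H(E):=H^*(Z(E),\mathcal O/p).$$
An extension $E\subset E'$ gives a map of ringed spaces $\pi:Z(E')\to Z(E)$, so $H$ is a covariant functor. By (C), it commutes with filtered unions of fields. Applying (C) to the preimages of the basic neighborhoods of $V\in Z(E)$, we also get
$$(R^j\pi_*\mathcal O)_V=H^j(Z(E'/V),\mathcal O).\tag{4.1.1}$$

**4.2. Theorem.** *Let $L$ be an algebraically closed field of finite transcendence degree over $\bar K$. Then $H(L)=O/p$, placed in degree 0.*

*The theorem implies the Poincaré lemma.* By dévissage we may take $m=1$. Fix $i$, and let $\mathcal C(U,\bar U)$ be the cone of
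$${\rm gr}^iA/p\to R\Gamma(\bar U,{\rm gr}^iL\Omega_{(U,\bar U)}/p).$$
We must kill a given cohomology class of $\mathcal C(U,\bar U)$ by pulling it back to pairs whose open parts form an h-covering of $U$. Passing to irreducible components, we may assume that $U$ is irreducible.

Let $L$ be an algebraic closure of the function field of $U$. For finite $S\subset L$, let $\bar U_S$ be the closure of ${\rm Spec}\,L$ in $\bar U\times(\mathbb P^1)^S$, and let $U_S$ be the preimage of $U$. Then $(U_S,\bar U_S)$ is a pair, $\dim U_S=\dim U$, and $U_S\to U$ is proper and surjective. So it suffices to show that ${\rm colim}_S\,\mathcal C(U_S,\bar U_S)=0$.

By (Z), $\varprojlim\bar U_S=Z(L)$. At a point $V$, the colimit of the stalks of the sheaves $M$ is a submonoid $M_V\subset V\smallsetminus0$. It contains all $p$-th roots of its elements. For if $g^p\in M_V$, then $g\in V$, so for large $S$ the function $g$ is regular near the image of $V$ in $\bar U_S$. There it is invertible wherever $g^p$ is.

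By 1.3 and 1.4, the colimit on $Z(L)$ of the complexes ${\rm gr}^iL\Omega_{(U_S,\bar U_S)}/p$ is therefore
$$\mathcal O\otimes_O{\rm gr}^iA/p\simeq\mathcal O/p.$$
The hypercohomology spectral sequence on each $\bar U_S$ has at most $\dim U+2$ nonzero columns, so we may apply (C) to it term by term. We find that ${\rm colim}_S\,\mathcal C(U_S,\bar U_S)$ is the cone of $O/p\to R\Gamma(Z(L),\mathcal O/p)$. This cone vanishes by the theorem. ∎

**4.3.** *Proof of the theorem in 4.2.* We need the following homotopy invariance, which is proved in 4.4.

**Key lemma.** *For an algebraically closed field $L\supset\bar K$, the map $H(L)\to H(L(t))$ is bijective.*

Let $C$ be a connected smooth projective curve over such a field $L$.

(a) *Specialization.* For $x\in C(L)$ and $V\in Z(L)$, the ring
$$V_x:=\{g\in\mathcal O_{C,x}:g(x)\in V\}$$
is a valuation ring of $L(C)$. The map $V\mapsto V_x$ is continuous. Together with evaluation of functions at $x$, it defines a morphism of ringed spaces $i_x:Z(L)\to Z(L(C))$, which is a section of the projection. So $i_x^*:H(L(C))\to H(L)$ is a left inverse of $H(L)\to H(L(C))$.

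(b) *Transfer.* Let $f:C\to\mathbb P^1$ be a finite map, and let $\pi:Z(L(C))\to Z(L(t))$ be the induced map. For $V\in Z(L(t))$, let $V'$ be the integral closure of $V$ in $L(C)$. The valuation rings of $L(C)$ containing $V$ are exactly the local rings of $V'$ ([Bo] VI §8.6), so $Z(L(C)/V)={\rm Spec}\,V'$. By (4.1.1), $R\pi_*\mathcal O=\pi_*\mathcal O$, and hence $R\pi_*(\mathcal O/p)=(\pi_*\mathcal O)/p$.

The field trace sends $V'$ into $V$. So it defines a map of sheaves $\pi_*\mathcal O\to\mathcal O$, and thus a map ${\rm Tr}:H(L(C))\to H(L(t))$.

Let $a\in\mathbb P^1(L)$, and let $e_x$ be the ramification index of $f$ at $x\in f^{-1}(a)$. If $g\in L(C)$ is regular along $f^{-1}(a)$, then
$$({\rm Tr}\,g)(a)=\sum_{f(x)=a}e_x\,g(x).$$
Since $\pi i_x=i_a$, this is an equality between two maps of sheaves $\pi_*\mathcal O\to i_{a*}\mathcal O$. Reducing modulo $p$ and taking cohomology, we obtain
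$$i_a^*\circ{\rm Tr}=\sum_{f(x)=a}e_x\,i_x^*.\tag{4.3.1}$$

(c) *The map $i_x^*$ does not depend on $x$.* Extend $x\mapsto i_x^*$ linearly to divisors on $C$. By the key lemma, $i_0^*=i_\infty^*$ on $H(L(t))$, since both are left inverses of the same bijection. So (4.3.1) shows that principal divisors go to zero. We get a homomorphism
$${\rm Pic}^0(C)\to{\rm Hom}\big(H(L(C)),H(L)\big).$$
Its source, the group of $L$-points of the Jacobian, is divisible. Its target is killed by $p$. So the homomorphism is zero, and $i_x^*=i_y^*$ for all $x,y\in C(L)$.

(d) *If $L'\supset L$ is algebraically closed of transcendence degree 1 over $L$, then $H(L)\to H(L')$ is bijective.* The field $L'$ is a filtered union of function fields $L(C)$, so $H(L')={\rm colim}\,H(L(C))$. Injectivity follows from (a).

For surjectivity take $u\in H(L(C))$, and let $u'\in H(L'(C))$ be its pullback to the function field of the curve $C_{L'}$. The inclusion $L(C)\subset L'$ is a point $\eta\in C(L')$. By the definition in (a), $i_\eta^*u'$ is the image of $u$ in $H(L')$. For $x\in C(L)\subset C(L')$, the class $i_x^*u'$ is the image of $i_x^*u\in H(L)$. By (c) applied to $C_{L'}$, the two classes are equal. So the image of $u$ comes from $H(L)$.

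By (d) and induction on the transcendence degree, $H(L)=H(\bar K)$ for every $L$ as in 4.2. Finally $Z(\bar K)={\rm Spec}\,O$, so $H(\bar K)=O/p$. ∎

**4.4.** *Proof of the key lemma.* Put $E:=L(t)$. By (4.1.1) it suffices to show that
$$R\Gamma(Z(E/V),\mathcal O)=V\tag{4.4.1}$$
for every valuation ring $V$ of $L$. In degree 0 the left side is the integral closure of $V$ in $E$, which is $V$. It remains to show that the higher cohomology vanishes.

Call $g\in E$ a *coordinate* if $L(g)=E$. For a nonempty finite set $S$ of coordinates, let $P_S$ be the closure of ${\rm Spec}\,E$ in $(\mathbb P^1_V)^S$.

(a) *Let $W$ be a valuation ring of $E$. Every nonzero $f\in W$ is a product of constants and coordinates that lie in $W$.*

Let $w$ be the valuation, and let $\Gamma:=w(L^\times)$. Write $f=c\prod(t-a_j)^{n_j}$. If $w(t-a_j)\in\Gamma$, then $t-a_j$ is a constant times a coordinate that is a unit of $W$.

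Suppose that $a\ne b$ and that neither $w(t-a)$ nor $w(t-b)$ lies in $\Gamma$. Then these two values are equal, for otherwise the smaller one would be $w(a-b)\in\Gamma$. So the coordinate $(t-b)/(t-a)$ is a unit of $W$.

Hence $f=u\,c'(t-a)^n$ for some $a\in L$, $c'\in L^\times$ and $n\in\mathbb Z$, where $u$ is a product of coordinates that are units of $W$. If $n=0$, then $c'\in W$ and we are done. Otherwise we extract a root of $c'$ and write $c'(t-a)^n=g^{|n|}$ with $g=c''(t-a)^{\pm1}$. Then $g$ is a coordinate, and $g\in W$ because $g^{|n|}\in W$.

(b) *One has $Z(E/V)=\varprojlim P_S$.*

Let $z$ be a point of the limit, and choose a valuation ring $W$ of $E$ that dominates $\mathcal O_z$. Let $g\in W$ be a nonzero constant or a coordinate. Then $g$ or $g^{-1}$ lies in $\mathcal O_z$. In the second case $g^{-1}$ is a unit of $W$, hence a unit of $\mathcal O_z$. So $g\in\mathcal O_z$ in both cases. By (a), $W=\mathcal O_z$, and (Z) applies.

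(c) *One has $H^j(P_S,\mathcal O)=0$ for $j>0$.*

If $S$ has one element, then $P_S=\mathbb P^1_V$. We add one coordinate $h$ at a time. Let $q:P_{S\cup\{h\}}\to P_S$ be the projection. The preimage of an affine open subset ${\rm Spec}\,R$ is covered by ${\rm Spec}\,R[h]$ and ${\rm Spec}\,R[h^{-1}]$, and
$$R[h]+R[h^{-1}]=R[h,h^{-1}].$$
So $Rq_*\mathcal O=q_*\mathcal O$. By induction, it is now enough to show that the quasi-coherent sheaf $\mathcal Q:=q_*\mathcal O/\mathcal O$ has no higher cohomology.

The map $q$ is an isomorphism outside the closed set $T$ of points $z$ such that neither $h$ nor $h^{-1}$ lies in $\mathcal O_z$. So $\mathcal Q$ is supported on $T$.

Let $z$ be a non-closed point of the closed fiber of $P_S$. Some $g\in S$ maps $z$ to the generic point of the closed fiber of $\mathbb P^1_V$. The local ring at that point is the Gauss valuation ring of $L(g)=E$. It contains $h$ or $h^{-1}$, and it is contained in $\mathcal O_z$. So $z\notin T$.

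Thus $T$ meets the closed fiber in a finite set. As $P_S$ is projective, this set lies in an affine open subset $\mathcal U$. The closed set $T\smallsetminus\mathcal U$ misses the closed fiber, so it is empty by properness. Therefore $H^j(P_S,\mathcal Q)=H^j(\mathcal U,\mathcal Q)=0$ for $j>0$.

Now (4.4.1) follows from (b), (c) and (C). This proves the key lemma, and with it the Poincaré lemma and the main theorem. ∎
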